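\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\D{{\mathcal D}}
\newcommand\RR{{\mathcal R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Analytic semigroups in group algebras bounded on a vertical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: Let $G$ be a locally compact group and let $(a^z)_{\re z>0}$ be a nonzero analytic semigroup in $L^1(G)$. We prove that if it is bounded on the line $\re z=1$, then it is a Dirichlet series $\sum e^{-\lambda_kz}p_k$ with pairwise orthogonal idempotents $p_k$. If only $\Vert a^{1+iy}\Vert=o(\log|y|)$, then $L^1(G)$ still contains a nonzero idempotent, and this rate is optimal. This settles a problem of Esterle on the relation between such semigroups and compactness. When $G$ is almost connected and $\int_Ga^1\neq0$, the group is compact. On the other hand, there is a Lie group without compact open subgroups for which such a semigroup is bounded on every vertical line and generates a dense ideal.

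{\it Keywords: Analytic semigroup, group algebra, commutative local Banach algebra, idempotent, cosine function.}

\section{Introduction}

An analytic semigroup in a complex Banach algebra $A$ is a holomorphic map $z\mapsto a^z$ from the half-plane $\re z>0$ into $A$ such that
$$a^{z+w}=a^za^w\qquad(\re z>0,\ \re w>0).$$
Group algebras contain many of them: by a theorem of Sinclair \cite{si}, if $G$ is a metrizable locally compact group, then $L^1(G)$ contains one for which $a^1*L^1(G)$ and $L^1(G)*a^1$ are dense. The familiar examples are unbounded on vertical lines. For the Poisson semigroup in $L^1(\R)$, the norm of $a^{1+iy}$ has order $\log|y|$.

Esterle asked in \cite[p.~460]{lnm} whether $G$ must be compact when $L^1(G)$ contains a nonzero analytic semigroup bounded on the line $\re z=1$; this is Question E of \cite{g2}. Read literally, the question has easy counterexamples, since a nonzero idempotent is a constant semigroup, and a compact open subgroup provides one. The substance of the problem is to find which semigroups and which groups can occur, and to decide whether compactness reappears once degenerate examples are excluded.

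Gal\'e \cite{g1,g2} studied the problem under compactness assumptions on the set $\{a^{1+iy}:y\in\R\}$, which force the spectrum of $a^1$ to be countable. Gal\'e and White \cite{gw} treated abelian groups by means of a version of the Beurling--Helson theorem. We know of no earlier answer for arbitrary groups under boundedness alone.

We describe here all such semigroups, for every locally compact group. Theorem \ref{main} shows that there are real numbers $\lambda_1<\lambda_2<\cdots$ without finite accumulation point and pairwise orthogonal idempotents $p_k$ such that
$$a^z=\sum_ke^{-\lambda_kz}p_k\qquad(\re z>1),$$
the series being summed with a smooth cutoff. So $y\mapsto a^{s+iy}$ is almost periodic for $s>1$, and on these lines compactness is automatic. The same theorem produces idempotents as soon as $\Vert a^{1+iy}\Vert=o(\log|y|)$. Hence $L^1(G)$ contains a nonzero semigroup of either kind exactly when it contains a nonzero idempotent (Corollary \ref{crit}). This contrasts with general Banach algebras, where Gal\'e and Ransford \cite{gr} showed that $\Vert a^{1+iy}\Vert$ may tend to infinity arbitrarily slowly.

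We then exclude degenerate semigroups by requiring $\int_Ga^1\neq0$, which holds whenever $a^1$ generates a dense ideal. For almost connected groups, Esterle's question then has a positive answer, even with $o(\log|y|)$ in place of boundedness (Theorem \ref{ac}). For general groups the answer is negative, even if $a^1$ generates a dense ideal and one only asks for a compact open subgroup. The example, given in Theorem \ref{ex}, is a semidirect product $\R^2\rtimes\Gamma$ with $\Gamma$ discrete and finitely generated.

The plan of the proof of Theorem \ref{main} comes from Esterle's work on cosine functions \cite{e}. There one shows that the character space is finite, splits the algebra into local algebras by idempotents, and uses the fact that a bounded cosine function in a commutative local Banach algebra is scalar. In \cite{e} the first step relies on the distance to a scalar cosine function being less than $2$. We replace that hypothesis by the geometry of $L^1$: the inequality of McGehee, Pigno and Smith \cite{mps} counts the characters, starting from the bottom of the spectrum. As a by-product, the structure theorem of \cite{e} holds for every bounded norm-continuous cosine function in a measure algebra (Corollary \ref{cos}).

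For $G=\Z$, the logarithmic part of Theorem \ref{main} belongs to the circle of Kahane's conjecture on the Beurling--Helson theorem. After partial results in \cite{l,ks,sa}, that conjecture was proved by Ohrysko \cite{o}, also through a lower bound for averages of norms, and we claim nothing new in this case. For a nonabelian group the semigroup is not given by a scalar function on a dual group, and the algebra it generates is not known in advance to be semisimple. This is why local algebras are needed.

\section{Analytic semigroups in commutative local Banach algebras}

Put $\D=C_c^\infty(\R)$. For $g\in\D$ set
$$\check g(y)=\frac1{2\pi}\int_\R g(\lambda)e^{i\lambda y}d\lambda,\quad\mbox{so that}\quad g(\lambda)=\int_\R\check g(y)e^{-i\lambda y}dy.$$

Let $(a^z)$ be an analytic semigroup in a Banach algebra such that $\Vert a^{1+iy}\Vert$ grows at most polynomially, and let $B$ be the closed subalgebra it generates. Thus $B$ is commutative, and it is the closed linear span of the $a^z$. We have
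\begin{equation}\label{strip}
\Vert a^{s+iy}\Vert\le\Vert a^{s-1}\Vert\,\Vert a^{1+iy}\Vert\qquad(s>1).
\end{equation}

A character of $B$ sends $a^z$ to $e^{-\lambda z}$ for some $\lambda\in\C$, and it is determined by $\lambda$. We denote it by $\chi_\lambda$. The growth condition forces $\lambda$ to be real. Let $\Lambda\subset\R$ be the set of the values of $\lambda$ which occur. It is bounded below, since $e^{-\lambda}\le\Vert a^1\Vert$. It is closed, since a weak$^*$ cluster point of $(\chi_{\lambda_n})$, where $\lambda_n\to\lambda$, is multiplicative and sends $a^z$ to $e^{-\lambda z}$.

For $m\in\D$, the entire function $\tilde m(z)=\int m(\lambda)e^{\lambda z}d\lambda$ decreases rapidly in vertical strips. By (\ref{strip}) and Cauchy's theorem, the element
$$\Theta(m)=\frac1{2\pi i}\int_{\re z=s}\tilde m(z)a^zdz=\int_\R(e^{s\cdot}m)^\vee(y)\,a^{s+iy}dy$$
of $B$ does not depend on $s>1$. The next lemma collects standard facts; see \cite{eg} for the regularity of $B$ under weaker growth conditions.

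\begin{lemma}\label{calc}
(i) The map $\Theta:\D\to B$ is an algebra homomorphism, and $\chi_\lambda(\Theta(m))=m(\lambda)$ for $\lambda\in\Lambda$.

(ii) If $\supp m\cap\Lambda=\emptyset$, then $\Theta(m)=0$.

(iii) If $\eta\in\D$, $\eta(0)=1$ and $\re z>1$, then $\Theta(e^{-z\cdot}\eta(\varepsilon\,\cdot))\to a^z$ as $\varepsilon\to0$. If the semigroup is bounded on $\re z=1$, the convergence is uniform on each line $\re z=s>1$.

(iv) If the semigroup is nonzero, then $\Lambda\neq\emptyset$.

(v) If $E$ is a compact and relatively open subset of $\Lambda$, there is an idempotent $p_E\in B$ such that $\chi_\lambda(p_E)=1$ for $\lambda\in E$ and $\chi_\lambda(p_E)=0$ for $\lambda\in\Lambda\setminus E$.
\end{lemma}

Proof: (i) Compute $\Theta(m)$ and $\Theta(n)$ on the line $\re z=s$. By Fubini's theorem their product is $\Theta(mn)$, computed on the line $\re z=2s$. The second assertion is Fourier inversion.

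(ii) Choose $n\in\D$ with $nm=m$ and $\supp n\cap\Lambda=\emptyset$. Then $\Theta(n)$ is quasinilpotent and $\Theta(m)\Theta(n)=\Theta(m)$, so $\Theta(m)=0$.

(iii) Taking $s=\re z$ in the definition gives
$$\Theta(e^{-z\cdot}\eta(\varepsilon\,\cdot))=\int_\R\check\eta(u)a^{z+i\varepsilon u}du,$$
and we apply dominated convergence. If $\Vert a^{1+iy}\Vert\le K$ for all $y$, then $a^z$ is bounded on $\re z=s$, and $\Vert a^{z+iv}-a^z\Vert\le K\Vert a^{s-1+iv}-a^{s-1}\Vert$ there. This gives uniformity.

(iv) If $\Lambda=\emptyset$, then $a^z=0$ for $\re z>1$ by (ii) and (iii), hence for all $z$.

(v) Take $p_E=\Theta(m)$, where $m=1$ near $E$ and $m=0$ near $\Lambda\setminus E$, and apply (ii) to $m^2-m$. $\square$

\medskip

We use the following result of Esterle \cite[Theorem 2.3]{e}: {\it if $(c_n)_{n\in\Z}$ is a bounded sequence in a unital Banach algebra with $c_0=1$ and $c_{m+n}+c_{m-n}=2c_mc_n$, and if the spectrum of $c_1$ is a single point, then every $c_n$ is a scalar.} It is the cosine form of Gelfand's theorem on doubly power-bounded elements, which could equally be used in the next proof.

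\begin{theorem}\label{local}
Let $(a^z)$ be a nonzero analytic semigroup in a commutative unital Banach algebra with a unique character. If it is bounded on $\re z=1$, then $a^z=e^{-\lambda z}1$ for some $\lambda\in\R$.
\end{theorem}

Proof: Let $\chi$ be the character. By Lemma \ref{calc}(iv), $a^1$ is not quasinilpotent, so $\chi(a^z)=e^{-\lambda z}$ with $\lambda\in\R$. The elements $v_z=e^{\lambda z}a^z$ are invertible, and $u_y=v_{1+iy}v_1^{-1}$ defines a bounded group with $\chi(u_y)=1$.

Fix $y$, write $u=u_y$, and put $c_n=\frac12((iu)^n+(iu)^{-n})$. This is a bounded cosine sequence and $\chi(c_1)=0$. So $c_1=0$, that is, $u^2=1$. Since $u+1$ is invertible, $u=1$.

Thus $v_z$ is constant on a line, hence constant. Its value is an invertible idempotent, so it equals $1$. $\square$

\begin{corollary}\label{iso}
Let $(a^z)$ be an analytic semigroup in a Banach algebra, bounded on $\re z=1$. Let $\lambda$ be an isolated point of $\Lambda$, and put $p=p_{\{\lambda\}}$. Then $a^zp=e^{-\lambda z}p$ for $\re z>0$, and $\Theta(m)p=m(\lambda)p$ for $m\in\D$.
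\end{corollary}

Proof: The algebra $pB$ has unit $p$, and its only character is the restriction of $\chi_\lambda$. Apply Theorem \ref{local} to $(a^zp)$, and integrate to get the second formula. $\square$

\section{When the growth on a vertical line is less than logarithmic}

We call $A$ an {\it $L^1$-algebra} if it is a Banach algebra which is linearly isometric to a subspace of $L^1(\nu)$ for some positive measure $\nu$. Examples are $L^1(G)$ and the measure algebra $M(G)$, the latter being an $\ell^1$-sum of spaces $L^1(\mu)$.

The theorem of McGehee, Pigno and Smith \cite{mps} gives an absolute constant $C_0$ such that, for integers $n_1<\dots<n_N$ and complex numbers $c_1,\dots,c_N$,
$$\sum_{k=1}^N\frac{|c_k|}k\le C_0\int_0^{2\pi}\Big|\sum_{k=1}^Nc_ke^{in_kt}\Big|\frac{dt}{2\pi}.$$
Integrating with respect to $\nu$, we see that it holds for coefficients in an $L^1$-algebra $A$, with norms in place of absolute values. Now let $H$ be an integrable $2\pi$-periodic function with values in $A$, whose Fourier coefficients vanish outside a set $\{n_1<n_2<\cdots\}$. Applying the inequality to the Fej\'er means of $H$ and passing to the limit, we get
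\begin{equation}\label{mps}
\sum_k\frac{\Vert\hat H(n_k)\Vert}k\le C_0\int_0^{2\pi}\Vert H(t)\Vert\frac{dt}{2\pi}.
\end{equation}

Fix $\psi\in\D$ with $0\le\psi\le1$, $\psi=1$ on $[-\frac12,\frac12]$ and $\supp\psi\subset(-1,1)$. Put $\psi_{\varepsilon,j}(\lambda)=\psi(\lambda/\varepsilon-j)$ and $C_1=3C_0\Vert\check\psi\Vert_1$.

\begin{proposition}\label{count}
Let $A$ be an $L^1$-algebra, let $F:\R\to A$ be continuous with polynomial growth, and write $F[g]=\int\check g(y)F(y)dy$ for $g\in\D$. Let $\Lambda\subset\R$ be closed, nonempty and bounded below, and suppose that $F[g]=0$ whenever $\supp g\cap\Lambda=\emptyset$. For $\varepsilon>0$, let $j_1<j_2<\cdots$ be the integers $j$ such that $\dist(j\varepsilon,\Lambda)\le\varepsilon/2$. Then
\begin{equation}\label{key}
\sum_l\frac{\Vert F[\psi_{\varepsilon,j_l}]\Vert}l\le3C_0\int_\R|\check\psi(u)|\,\Vert F(u/\varepsilon)\Vert\,du.
\end{equation}
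\end{proposition}

Proof: We have $F[\psi_{\varepsilon,j}]=\int\check\psi(u)e^{iju}F(u/\varepsilon)du$. This is the $j$-th Fourier coefficient of
$$H(t)=2\pi\sum_{n\in\Z}\check\psi(2\pi n-t)\,F\Big(\frac{2\pi n-t}\varepsilon\Big),$$
and the mean of $\Vert H\Vert$ is at most the integral in (\ref{key}). The coefficients vanish outside the set $S=\{j:\dist(j\varepsilon,\Lambda)<\varepsilon\}$, which is bounded below.

Every element of $S$ is at distance at most $1$ from some $j_i$. If this element is at most $j_l$, we can take $i\le l$. Hence $j_l$ has rank at most $3l$ in the increasing enumeration of $S$, and (\ref{key}) follows from (\ref{mps}). $\square$

\begin{corollary}\label{fin}
In the situation of Proposition \ref{count}, let $T\in\R$ and $\gamma>0$. Assume that $\Vert F[g]\Vert\ge\gamma g(\lambda)$ for all nonnegative $g\in\D$ and all $\lambda\in\Lambda$ with $\lambda\le T+1$.

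(i) If $\Vert F(y)\Vert=o(\log|y|)$ as $|y|\to\infty$, then $\Lambda\cap(-\infty,T]$ contains no nontrivial interval.

(ii) If $\Vert F(y)\Vert\le K$ for all $y$, then $\Lambda\cap(-\infty,T]$ has at most $\exp(C_1K/\gamma)$ points.
\end{corollary}

Proof: Let $\varepsilon\le1$, and suppose that $\Lambda\cap(-\infty,T]$ contains $N$ points at mutual distances greater than $\varepsilon$. Then $j_1,\dots,j_N$ exist and are at most $T/\varepsilon+\frac12$. For each $l\le N$ the function $\psi_{\varepsilon,j_l}$ equals $1$ at some point $\lambda\le T+1$ of $\Lambda$. So (\ref{key}) gives
$$\gamma\log(1+N)\le3C_0\int_\R|\check\psi(u)|\,\Vert F(u/\varepsilon)\Vert\,du.$$
In case (ii) the right side is at most $C_1K$, and we let $\varepsilon\to0$. In case (i) it is $o(\log(1/\varepsilon))$, because $\log(1+|u|/\varepsilon)\le\log(1+|u|)+\log(1/\varepsilon)$. An interval would allow $N$ to have order $1/\varepsilon$, which is impossible. $\square$

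\medskip

We can now prove the structure theorem. The notation is that of Section 2.

\begin{theorem}\label{main}
Let $(a^z)$ be a nonzero analytic semigroup in an $L^1$-algebra.

(i) If $\Vert a^{1+iy}\Vert=o(\log|y|)$, then $\Lambda$ is nonempty and totally disconnected. For every character $\chi$ of $B$ there is an idempotent $p\in B$ with $\chi(p)=1$.

(ii) If $\sup_y\Vert a^{1+iy}\Vert<\infty$, then $\Lambda=\{\lambda_1<\lambda_2<\cdots\}$ is finite or is a sequence tending to $+\infty$. There are nonzero pairwise orthogonal idempotents $p_k$, spanning a dense subspace of $B$, such that $a^zp_k=e^{-\lambda_kz}p_k$. For $s>1$ and $\eta\in\D$ with $\eta(0)=1$, we have
\begin{equation}\label{series}
a^z=\lim_{\varepsilon\to0}\sum_k\eta(\varepsilon\lambda_k)e^{-\lambda_kz}p_k
\end{equation}
uniformly on the line $\re z=s$, and
\begin{equation}\label{hardy}
\sum_k\frac{e^{-s\lambda_k}\Vert p_k\Vert}k\le C_1\sup_{y\in\R}\Vert a^{s+iy}\Vert .
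\end{equation}
\end{theorem}

Proof: Fix $s>1$ and put $F(y)=a^{s+iy}$, so that $F[g]=\Theta(e^{-s\cdot}g)$. By Lemma \ref{calc}, Proposition \ref{count} applies. Since $\chi_\lambda(F[g])=e^{-s\lambda}g(\lambda)$, Corollary \ref{fin} applies for every $T$, with $\gamma=e^{-s(T+1)}$. By (\ref{strip}), $F$ inherits the growth condition imposed on $a^{1+iy}$.

(i) The closed set $\Lambda$ contains no nontrivial interval. Given $\lambda\in\Lambda$, choose $\alpha<\lambda<\beta$ with $\alpha,\beta\notin\Lambda$, and apply Lemma \ref{calc}(v) to $E=\Lambda\cap[\alpha,\beta]$.

(ii) Each set $\Lambda\cap(-\infty,T]$ is finite. Choose $m_k\in\D$ with pairwise disjoint supports and with $m_k=1$ near $\lambda_k$. The elements $p_k=\Theta(m_k)$ are nonzero orthogonal idempotents, and Corollary \ref{iso} applies to each of them. For $m\in\D$, let $k$ run over the finitely many indices with $\lambda_k\in\supp m$. Then $m-\sum mm_k$ vanishes near $\Lambda$, and therefore
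\begin{equation}\label{diag}
\Theta(m)=\sum_k\Theta(m)p_k=\sum_km(\lambda_k)p_k.
\end{equation}
Now (\ref{series}) follows from Lemma \ref{calc}(iii). A bounded functional which vanishes on every $p_k$ vanishes on $a^z$ for $\re z>1$, hence for all $z$. So the $p_k$ span a dense subspace of $B$.

Finally fix $n\le{\rm card}\,\Lambda$. Choose $\varepsilon$ such that each of $\lambda_1,\dots,\lambda_n$ is at distance greater than $2\varepsilon$ from the rest of $\Lambda$, and none of them lies in $\varepsilon(\Z+\frac12)$. For $l\le n$, $j_l$ is then the integer nearest to $\lambda_l/\varepsilon$, and (\ref{diag}) gives $F[\psi_{\varepsilon,j_l}]=e^{-s\lambda_l}p_l$. So (\ref{hardy}) follows from (\ref{key}). $\square$

\medskip

Conversely, every sequence of nonzero orthogonal idempotents occurs in this way. If $(\lambda_k)$ increases and $\lambda_k\ge k(k+\log\Vert p_k\Vert)$, then $\sum e^{-\lambda_kz}p_k$ converges absolutely for $\re z>0$, and defines an analytic semigroup bounded on every vertical line.

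The hypothesis on the algebra cannot be dropped. The algebra of restrictions to $[0,\infty)$ of Fourier transforms of functions in $L^1(\R)$ has no nonzero idempotent. It contains the semigroup $a^z(\lambda)=e^{-z\lambda}$, and $\Vert a^{1+iy}\Vert=1$ for all $y$.

\begin{corollary}\label{crit}
For a locally compact group $G$, the following are equivalent.

(a) $L^1(G)$ contains a nonzero analytic semigroup bounded on $\re z=1$.

(b) $L^1(G)$ contains a nonzero analytic semigroup with $\Vert a^{1+iy}\Vert=o(\log|y|)$.

(c) $L^1(G)$ contains a nonzero idempotent.
\end{corollary}

Proof: Clearly (c) implies (a) and (a) implies (b). Theorem \ref{main}(i) shows that (b) implies (c). $\square$

\medskip

The rate in (b) is optimal. Indeed $L^1(\R)$ has no nonzero idempotent, while the Poisson semigroup $a^z(x)=z/(\pi(z^2+x^2))$ satisfies
$$\Vert a^{1+iy}\Vert=\frac{|1+iy|}\pi\int_\R\frac{dx}{\sqrt{1+(x-y)^2}\sqrt{1+(x+y)^2}}=O(\log|y|).$$

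The same argument removes, for $L^1$-algebras and continuous cosine functions, the distance hypothesis from \cite[Theorem 3.6(i)]{e}.

\begin{corollary}\label{cos}
Let $(C(t))_{t\in\R}$ be a norm-continuous cosine function in a unital $L^1$-algebra, with $\Vert C(t)\Vert\le K$ for all $t$. Then $C(t)=\sum_{j=1}^k\cos(b_jt)p_j$, where the $b_j$ are real, the $p_j$ are pairwise orthogonal idempotents, and $k\le e^{2C_1K}$.
\end{corollary}

Proof: The closed algebra $B$ generated by $C$ is commutative and unital. Each character $\chi$ of $B$ satisfies $\chi(C(t))=\cos(b_\chi t)$ for a unique $b_\chi\ge0$, which determines $\chi$. Choose $\delta>0$ with $\Vert C(t)-1\Vert<1$ for $|t|\le\delta$. Then $b_\chi=\delta^{-1}\arccos\chi(C(\delta))$, so the set $\Lambda$ of all the numbers $\pm b_\chi$ is compact.

Take $F=C$. As $C$ is even, $F[g]$ depends only on the even part of $g$. D'Alembert's equation gives $F[g]F[g']=F[gg']$ for even $g,g'$, and $\chi(F[g])=\frac12(g(b_\chi)+g(-b_\chi))$. As in Lemma \ref{calc}(ii), $F[g]=0$ when $\supp g\cap\Lambda=\emptyset$. Corollary \ref{fin}(ii), with $\gamma=\frac12$, shows that $B$ has at most $e^{2C_1K}$ characters.

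So $B$ is a finite direct sum of local algebras $p_jB$. In each of them, the theorem of Esterle quoted in Section 2 shows that the sequence $(C(nt)p_j)_{n\in\Z}$ is scalar for every $t$. $\square$

\section{When the group is almost connected}

Condition (c) of Corollary \ref{crit} may hold for a noncompact connected group, as is well known from the theory of integrable representations. For instance, let $G=\R^2\times\T$ with the product
$$(x,y,t)(x',y',t')=(x+x',y+y',tt'e^{i(xy'-yx')/2}),$$
and give $\T$ mass one. A Gaussian integration shows that $p(x,y,t)=(2\pi)^{-1}t\,e^{-(x^2+y^2)/4}$ is an idempotent. Its integral is zero, and we now show that this is unavoidable. A locally compact group $G$ is almost connected if $G/G_0$ is compact, where $G_0$ is the identity component.

\begin{lemma}\label{sub}
Let $G$ be a noncompact Lie group with finitely many components. Then $G$ has a closed subgroup $H$, with $G/H$ compact, and there is a continuous homomorphism $\theta:H\to\R$ which is nonzero on some one-parameter subgroup of $H$.
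\end{lemma}

Proof: We may assume that $G$ is connected. Let $R$ be its radical, and let $S$ be the quotient of $G/R$ by its centre.

If $S$ is not compact, it has an Iwasawa decomposition $S=KAN$, with $K$ compact and $A\simeq\R^l$, $l\ge1$. Let $H$ be the inverse image of $AN$ in $G$, and compose the surjections $H\to AN\to A\to\R$.

If $S$ is compact, so is $G/R$, by Weyl's theorem. Let $R=R_0\supset R_1\supset\dots\supset R_n=\{e\}$ be the closed derived series of $R$. As $R$ is not compact, there is a first index $j$ for which $R_j/R_{j+1}$ is not compact. This connected abelian Lie group maps onto $\R$, and we take $H=R_j$. $\square$

\begin{proposition}\label{aug}
If $G$ is almost connected and $L^1(G)$ contains an idempotent $p$ with $\int_Gp\neq0$, then $G$ is compact.
\end{proposition}

Proof: Suppose that $G$ is not compact. By the Gleason--Yamabe theorem \cite{mz}, it has a compact normal subgroup with quotient a Lie group with finitely many components. Pushing $p$ forward, we may assume that $G$ is such a Lie group. Take $H$ and $\theta$ from Lemma \ref{sub}, and a compact set $L$ with $G=LH$. For $t\in\R$ put
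$$E_t=\{F\in C_b(G):F(xh)=e^{it\theta(h)}F(x)\ \mbox{ for }x\in G,\ h\in H\}.$$
The map $F\mapsto p*F$ is an idempotent operator on $E_t$. Its norm $n(t)$ therefore lies in $\{0\}\cup[1,\infty)$. Also $n(0)\neq0$, since $p*1=\int_Gp$. We obtain a contradiction by showing that $n$ is continuous and tends to $0$ at infinity.

Choose $\varphi\in C_c(G)$ with $\int_H\varphi(xh)dh=1$ for all $x$, where $dh$ is a left Haar measure, and put $\beta(x)=-\int_H\varphi(xh)\theta(h)dh$. Then $\beta$ is real and continuous when $\varphi$ is real, as we may assume, and $\beta(xh)=\beta(x)+\theta(h)$. So multiplication by $e^{it\beta}$ is an isometry of $E_0$ onto $E_t$. Hence $n(t)$ is the norm of the operator $T_t$ on $E_0$ given by
$$T_tF(x)=\int_Gp(g)e^{it(\beta(g^{-1}x)-\beta(x))}F(g^{-1}x)dg.$$
The quantity $d(g)=\sup_x|\beta(g^{-1}x)-\beta(x)|$ is finite, since it suffices to take $x\in L$. We have
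$$\Vert T_t-T_{t'}\Vert\le\int_G|p(g)|\min(2,|t-t'|d(g))\,dg,$$
so $n$ is continuous.

Using the one-parameter subgroup, choose $h_t\in H$ for $t\neq 0$ with $t\theta(h_t)=\pi$ and $h_t\to e$ as $|t|\to\infty$. Let $F\in E_t$ with $\Vert F\Vert_\infty\le1$, let $x\in L$, and put $k=xh_tx^{-1}$. Then $(p*F)(kx)=-(p*F)(x)$, so
$$2|(p*F)(x)|\le\int_G|p(kg)-p(g)|\,dg.$$
As $|t|\to\infty$, $k$ tends to $e$ uniformly for $x\in L$. Since $|p*F|$ is constant on the cosets $xH$, it follows that $n(t)\to0$. $\square$

\begin{theorem}\label{ac}
For an almost connected locally compact group $G$, the following are equivalent.

(a) $G$ is compact.

(b) $L^1(G)$ contains an analytic semigroup with $\int_Ga^1\neq0$ which is bounded on $\re z=1$.

(c) $L^1(G)$ contains an analytic semigroup with $\int_Ga^1\neq0$ and $\Vert a^{1+iy}\Vert=o(\log|y|)$.
\end{theorem}

Proof: If $G$ is compact, take for $a^z$ the normalized Haar measure. Clearly (b) implies (c). If (c) holds, then $f\mapsto\int_Gf$ restricts to a character of $B$. Theorem \ref{main}(i) gives an idempotent with integral $1$, and Proposition \ref{aug} applies. $\square$

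\medskip

If $G$ is compact and metrizable, the semigroup in (b) can be chosen to generate a dense ideal. It suffices to apply the remark following Theorem \ref{main} to the minimal central idempotents.

\section{A group without compact open subgroups}

We show that Theorem \ref{ac} has no analogue for general groups. The construction rests on the existence of flat plane bundles with nonzero Euler number \cite{mi}. Its effect on K-theory is analogous to Connes's observation that the unit of the crossed product of the circle by a cocompact surface group is a torsion class \cite{co}.

Let $Y=\R^2\setminus\{0\}$ and $\zeta(x)=(x_1+ix_2)/|x|$. The pairs $(g,\omega)$, with $g\in GL_2(\R)$ and $\omega\in C^\infty(Y,\R)$, form a group under the law
\begin{equation}\label{law}
(g,\omega)(g',\omega')=(gg',\omega\circ g'+\omega').
\end{equation}
Those with $g\in SL_2(\R)$ and $e^{i\omega}=(\zeta\circ g)/\zeta$ form a subgroup, which is a covering group of $SL_2(\R)$. It is connected, since the rotations join $(1,0)$ to $(1,2\pi)$. A connected semisimple Lie group equals its commutator subgroup. So this subgroup contains elements $(g_j,\omega_j)$, $1\le j\le2r$, such that
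\begin{equation}\label{rel}
\prod_{j=1}^r\big[(g_{2j-1},\omega_{2j-1}),(g_{2j},\omega_{2j})\big]=(1,2\pi).
\end{equation}

Let $\Gamma\subset GL_2(\R)$ be generated by $g_1,\dots,g_{2r}$ and $2\cdot{\rm id}$, and give it the discrete topology. Put $G=\R^2\rtimes\Gamma$, where $\gamma$ acts by its inverse transpose. Every open subgroup of $G$ contains the closed subgroup $\R^2$, so none is compact.

Let $A(\R^2)$ be the algebra of Fourier transforms of integrable functions, with the $L^1$ norm. We identify $A=L^1(G)$ with the algebra of sums $\sum_\gamma f_\gamma\delta_\gamma$, where $f_\gamma\in A(\R^2)$. The norm is $\sum\Vert f_\gamma\Vert$, and
\begin{equation}\label{cross}
\delta_\gamma f\delta_\gamma^{-1}=f\circ\gamma^{-1}.
\end{equation}
The map $q(\sum f_\gamma\delta_\gamma)=\sum f_\gamma(0)\delta_\gamma$ is a homomorphism of $A$ onto $\ell^1(\Gamma)$. Let $J$ be its kernel, and let $u$ be the unit of $\ell^1(\Gamma)$.

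Let $\RR$ be the unital algebra of finite sums $\sum f_\gamma\delta_\gamma$ with $f_\gamma\in C^\infty(Y)$, multiplied according to (\ref{cross}). Let $I$ be its ideal defined by $f_\gamma\in C_c^\infty(Y)$. Then $I$ is a dense subalgebra of $J$, because $\{0\}$ is a set of synthesis for $A(\R^2)$.

We use one elementary fact about Banach algebras. If $\Vert d^2-d\Vert<\frac14$, then
$$d^\sharp=\tfrac12+(d-\tfrac12)\big(1+4(d^2-d)\big)^{-1/2}$$
is an idempotent in the closed algebra generated by $d$. The operation $\sharp$ commutes with continuous homomorphisms and fixes idempotents. Moreover $d^\sharp-d\to0$ if $d$ stays bounded and $d^2-d\to0$.

The idempotents in the next lemma are modelled on Rieffel's projections \cite{r}.

\begin{lemma}\label{rief}
The algebra $J$ has a bounded approximate identity consisting of idempotents of $I$.
\end{lemma}

Proof: Take smooth real functions $c,s$ on $[0,\infty)$ with $c^2+s^2=1$, $c=0$ on $[0,1]$ and $s=0$ on $[2,\infty)$. For $R\ge4$ a power of $2$, put
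$$\phi(x)=s^2(|x|/R)-s^2(R|x|),\qquad b(x)=(cs)(R|x|),\qquad D=\delta_{R^2\cdot{\rm id}},$$
and $e_R=\phi+Db+bD^{-1}$. The function $b'=DbD^{-1}$ is $(cs)(|x|/R)$, and
$$bb'=0,\qquad\phi^2+b^2+b'^2=\phi,\qquad(\phi+D^{-1}\phi D)b=b.$$
These relations give $e_R^2=e_R$. The norms $\Vert e_R\Vert$ are bounded, since dilations are isometries of $A(\R^2)$. Finally $\phi=1$ and $b=b'=0$ for $2/R\le|x|\le R$. So for each $v\in I$ we have $e_Rv=ve_R=v$ when $R$ is large. $\square$

\medskip

We write $A^+$ for $A$ with a new unit adjoined, and similarly for other algebras. We need the following part of the six-term exact sequence of K-theory for Banach algebras \cite[\S9.3]{b}. {\it If $f\in A$ and $q(f)=u$, then $[u]$ lies in the image of $K_0(A)\to K_0(\ell^1(\Gamma))$ if and only if $\exp(2\pi if)$ has class zero in $K_1(J)$.}

\begin{lemma}\label{kone}
There is $f\in C_c^\infty(\R^2)$, equal to $1$ near $0$, such that $\exp(2\pi if)$ has class zero in $K_1(J)$.
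\end{lemma}

Proof: Let $N$ be the normal subgroup of $GL_2(\RR)$ formed by the matrices congruent to $1$ modulo $I$. They are invertible over $J^+$, which gives a homomorphism $\kappa:N\to K_1(J)$.

We first check that $\kappa$ is invariant under conjugation by any $T\in GL_2(\RR)$. Let $\rho_t$ be the scalar rotation through the angle $t$ of two blocks of equal size, and put $T_t=\rho_t\diag(1,T)\rho_t^{-1}$. For $V\in N$ and $0\le t\le\pi/2$, the path $T_t\diag(V,1)T_t^{-1}$ joins $\diag(V,1)$ to $\diag(TVT^{-1},1)$. This path and its inverse differ from $1$ by trigonometric polynomials with coefficients in $M_4(I)$. So it is a continuous path in $GL_4(J^+)$, and $\kappa(TVT^{-1})=\kappa(V)$. It follows that $N_0=\ker\kappa$ is normal in $GL_2(\RR)$, and that $N/N_0$ is central in $GL_2(\RR)/N_0$.

Choose $h\in C^\infty(Y,\R)$ with $h=0$ for $|x|\le1$ and $h=1$ for $|x|\ge2$. If we replace each $\omega_j$ by $h\omega_j$ in (\ref{rel}), the product becomes $(1,\Phi)$, where $\Phi=0$ near $0$ and $\Phi=2\pi$ near infinity. By (\ref{law}) and (\ref{cross}), the map $(\gamma,\omega)\mapsto\delta_\gamma e^{i\omega}$ is a homomorphism. So the elements $U_j=\delta_{g_j}e^{ih\omega_j}$ of $\RR$ satisfy
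$$\prod_{j=1}^r[U_{2j-1},U_{2j}]=e^{i\Phi}.$$

Now put $Z=\diag(\zeta,1)\,\rho_{\pi h/2}\diag(\zeta^{-1},1)\,\rho_{\pi h/2}^{-1}\in GL_2(C^\infty(Y))$. It equals $1$ near $0$ and $\diag(\zeta,\zeta^{-1})$ near infinity. Set $W_j=Z\diag(\delta_{g_j},1)Z^{-1}$. Since $\prod[g_{2j-1},g_{2j}]=1$, we have $\prod[W_{2j-1},W_{2j}]=1$. Since $\zeta\delta_{g_j}\zeta^{-1}=\delta_{g_j}e^{i\omega_j}$, the matrices $W_j$ and $\diag(U_j,1)$ are congruent modulo $I$.

Thus $W_j$ and $\diag(U_j,1)$ differ by an element of $N$, which is central modulo $N_0$. Central factors do not change commutators, so $\diag(e^{i\Phi},1)\in N_0$. Take $f=1-\Phi/2\pi$, with $f(0)=1$. Then $\exp(2\pi if)=e^{-i\Phi}$ has class zero. $\square$

\begin{proposition}\label{lift}
There is an idempotent $p\in A$ with $q(p)=u$.
\end{proposition}

Proof: By Lemma \ref{kone}, $[u]$ is the image of a class $[P]-[1_k]\in K_0(A)$, where $P$ is an idempotent matrix over $A^+$. Enlarge $P$ by identity and zero blocks, increasing $k$ accordingly. We may then assume that its image is conjugate to $\diag(u,1_k,0)$ by a matrix in the identity component of $GL_n(\ell^1(\Gamma)^+)$. Such a matrix lifts to $GL_n(A^+)$. After conjugating, we have
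$$P=\diag(f,1_k,0)+X,\qquad X\in M_n(J).$$
We norm a matrix by the sum of the norms of its entries.

We first remove the block $1_k$. Let $T=\diag(0,(1-e_R)1_k,0)$, which is an idempotent. We have $PT=T+XT$ and $TP=T+TX$, so
$$(P-T)^2-(P-T)=-XT-TX.$$
By Lemma \ref{rief}, the right side has norm less than $\frac14$ for some $R$. Fix this $R$, and approximate $X$ by $X'\in M_n(I)$. We obtain a matrix
$$Q=\diag(f,e_R1_k,0)+X'\quad\mbox{with}\quad\Vert Q^2-Q\Vert<\tfrac14.$$
Its entries belong to $I$, except for $Q_{11}\in f+I$.

Next we compress $Q$ into $A$. There are functions $v_1\in C_c^\infty(\R^2)$ and $v_2=\dots=v_n\in C_c^\infty(Y)$ such that $v_iQ_{ij}=Q_{ij}=Q_{ij}v_j$ for all $i,j$. Put $S_i=\delta_{L^{i-1}\cdot{\rm id}}$, where $L$ is a power of $2$. For large $L$, the functions $S_iv_iS_i^{-1}=v_i(\cdot/L^{i-1})$ have disjoint supports. Hence $Q_{ij}S_j^{-1}S_lQ_{lm}=0$ when $j\neq l$. So the element $d=\sum_{i,j}S_iQ_{ij}S_j^{-1}$ of $A$ satisfies
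$$d^2-d=\sum_{i,j}S_i(Q^2-Q)_{ij}S_j^{-1},\qquad q(d)=u.$$
In particular $\Vert d^2-d\Vert<\frac14$, and $p=d^\sharp$ has the required properties. $\square$

\begin{theorem}\label{ex}
The Lie group $G=\R^2\rtimes\Gamma$ has no compact open subgroup, but $L^1(G)$ contains an analytic semigroup which is bounded on every vertical line and for which $a^1*L^1(G)$ and $L^1(G)*a^1$ are dense.
\end{theorem}

Proof: For $t>0$, the formula $\alpha_t(\sum f_\gamma\delta_\gamma)=\sum f_\gamma(\cdot/t)\delta_\gamma$ defines an isometric automorphism of $A$. For $f',f''\in A(\R^2)$ we have $f'(\cdot/t)f''\to f'(0)f''$ in norm as $t\to\infty$. Hence $\alpha_t(v)w\to q(v)w$ and $w\alpha_t(v)\to wq(v)$ for $v,w\in A$. With $p$ as in Proposition \ref{lift}, the idempotents $\pi_t=\alpha_t(p)$ therefore form a bounded approximate identity for $A$.

We modify it to make it increasing. Put $P_0=0$, and suppose that an idempotent $P_{n-1}\in A$ has been constructed. As $t\to\infty$, the elements $d_t=(1-P_{n-1})\pi_t(1-P_{n-1})$ stay bounded and satisfy
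$$d_t-(\pi_t-P_{n-1})\to0,\qquad d_t^2-d_t\to0.$$
So there is $t_n\ge n$ for which the idempotent $p_n=d_{t_n}^\sharp$ is defined and $\Vert P_{n-1}+p_n-\pi_{t_n}\Vert<1/n$. We have $p_nP_{n-1}=P_{n-1}p_n=0$, and we put $P_n=P_{n-1}+p_n$.

Then $(P_n)$ is a bounded approximate identity, and the $p_n$ are pairwise orthogonal idempotents with bounded norms. The series
$$a^z=\sum_{n\ge1}e^{-nz}p_n$$
defines an analytic semigroup on $\re z>0$, bounded on each vertical line. Since $a^1p_n=p_na^1=e^{-n}p_n$, we have $a^1A\supset P_nA$ and $Aa^1\supset AP_n$ for every $n$. So both are dense. $\square$

\end{document}
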